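\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\rk}{\operatorname{rk}}

\title[Subspaces of non-commutative spaces]{Copies of $\ell_r$ in all subspaces of non-commutative Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\M,\tau)$ be a semi-finite von Neumann algebra and $0<p,q<\infty$. We prove that an infinite dimensional subspace $X$ of $L_{p,q}(\M,\tau)$ without copies of $\ell_q$ contains $\ell_r$, where $r$ is the supremum of the types of $X$, and that $r=2$ or $p<r<2$. A similar alternative holds in every order continuous symmetric space $E(\M,\tau)$. It implies that, for $r\ne2$, $\ell_r$ embeds into $E(\M,\tau)$ only if it embeds into $E$. We also extend the theorems of Aldous and of Guerre and Levy, in their almost isometric form, to the $L_p$-spaces, $0<p<2$, of arbitrary von Neumann algebras.
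\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a rearrangement invariant space is to decide which spaces $\ell_r$ occur in it, and whether each of its subspaces contains one of them. The same problem arises for symmetric spaces of operators affiliated with a semi-finite von Neumann algebra $(\M,\tau)$. For Lorentz spaces, Randrianantoanina \cite{R} extended a theorem of Carothers and Dilworth \cite{CD} as follows.

\begin{theorem}\label{old}
If $0<p,q<\infty$ and $p\notin\{q,2\}$, then $L_{p,q}(\M,\tau)$ has no subspace isomorphic to $\ell_p$.
\end{theorem}

In the commutative theory there are also positive results. Aldous \cite{A} showed that every infinite dimensional subspace $X$ of $L_1[0,1]$ contains some $\ell_r$. Guerre and Levy \cite{GL} identified an exponent that always occurs, namely the supremum $p(X)$ of the Rademacher types of $X$.

\begin{theorem}\label{GL}
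Every infinite dimensional subspace $X$ of $L_1[0,1]$ contains almost isometric copies of $\ell_{p(X)}$.
\end{theorem}

Theorem~\ref{GL} rests on stability in the sense of Krivine and Maurey \cite{KM}, which fails for non-commutative $L_p$-spaces in general \cite{MN}. Kadec--Pe\l czy\'nski alternatives are available for these spaces \cite{R,HRS,RX}. Junge and Parcet \cite{JP} proved that a subspace of a non-commutative $L_p$, $1\le p<2$, without copies of $\ell_p$ embeds into a non-commutative $L_s$ with $s>p$. These results do not produce any $\ell_r$ in such a subspace. Gao, Huang, Sukochev and Yu \cite{GHSY} recently recorded as open both the non-commutative form of Theorem~\ref{GL} and the question whether $\ell_{p,q}$, $q>p>1$, embeds into the predual of a von Neumann algebra.

Our principal result (Theorem~\ref{main}) applies to every infinite dimensional subspace $X$ of $L_{p,q}(\M,\tau)$, for all $0<p,q<\infty$:
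\begin{quote}
\emph{If $X$ does not contain $\ell_q$, then $X$ contains $\ell_r$ for $r=p(X)$, and $r=2$ or $p<r<2$.}
\end{quote}
Theorem~\ref{old} is the case where $X$ is isomorphic to $\ell_p$. The result follows from an alternative valid in all order continuous symmetric spaces (Theorem~\ref{symmetric}). That alternative also shows that, for $r\neq2$, passing from $E$ to $E(\M,\tau)$ creates no new $\ell_r$ (Corollary~\ref{transfer}). For $L_p$-spaces we obtain more: Theorem~\ref{GL} holds for all $0<p<2$ and all von Neumann algebras, including those of type III (Theorem~\ref{Lp}). This settles both questions from \cite{GHSY}. The almost isometric conclusion is proved only for $L_p$-spaces.

Section~2 contains notation, some inequalities for the Fuglede--Kadison determinant, and a Kadec--Pe\l czy\'nski alternative. Section~3 proves a selection theorem for convex functions which takes the place of stability. It borrows from \cite{A,KM} the idea of a minimal closed class. Section~4 constructs $\ell_r$ in strongly embedded subspaces, and Section~5 refines the construction by Lindeberg's replacement method. The main theorems are in Section~6.

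\section{Definitions and Preliminaries}

Scalars are complex and subspaces are closed. Let $\M$ be a von Neumann algebra with a faithful normal semi-finite trace $\tau$. For a $\tau$-measurable operator $x$, we write $\mu_t(x)$ for its generalized singular values and $\rk(x)$ for the trace of its right support. We put $\tilde x=\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$, and give $M_2(\M)$ the trace $\operatorname{tr}\otimes\tau$. For a projection $e$, let $e^\perp=1-e$. We use the basic properties of $\mu$ from \cite{FK} freely. In particular, since $\rk(x-exe)\le2\tau(e^\perp)$,
\begin{equation}\label{cut}
\mu_{t+2\tau(e^\perp)}(x)\le\mu_t(exe).
\end{equation}

A \emph{symmetric space} is a non-zero quasi-Banach function space $E$ on $(0,\infty)$ such that $f\in E$ and $\mu(g)\le\mu(f)$ imply $g\in E$ and $\|g\|_E\le\|f\|_E$. Then $E(\M,\tau)=\{x:\mu(x)\in E\}$ is a quasi-Banach space under $\|\mu(x)\|_E$ \cite{S}. The Lorentz space $L_{p,q}$ has quasi-norm $(\int\mu_t^q\,d(t^{q/p}))^{1/q}$ and is order continuous for $0<p,q<\infty$.

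A quasi-Banach space $X$ has \emph{type} $t\in(0,2]$ if $\E\|\sum\epsilon_ix_i\|^t\le C\sum\|x_i\|^t$ for independent signs $\epsilon_i$. All moments of $\|\sum\epsilon_ix_i\|$ are equivalent, by Kahane's inequality for quasi-normed spaces \cite{K}. By the Aoki--Rolewicz theorem, $X$ has an equivalent quasi-norm some power of which is subadditive. Hence the supremum $p(X)$ of its types is positive.

\begin{definition}
A subspace $X$ of $L_p(\M,\tau)$ is \emph{strongly embedded} if its topology coincides with the measure topology. It is \emph{admissible} if moreover $\sup_{x\in X}\rk(x)<\infty$.
\end{definition}

An admissible subspace of $L_p$ is also admissible in $L_{p'}$ for every $p'<p$. Our main tools are the functionals
\[
\Phi(x)=\tau\log(1+|x|^2),\qquad \Lambda(x)=\tau\log(1+|x|).
\]
By \cite[Section 4]{FK}, $\Lambda$ is subadditive and
\begin{equation}\label{horn}
\Lambda(x_1\cdots x_k)\le\int_0^\infty\log\big(1+\mu_t(x_1)\cdots\mu_t(x_k)\big)\,dt .
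\end{equation}

If $y_n\to y$ in measure, then $\mu(y_n)\to\mu(y)$ almost everywhere. So Fatou's lemma and dominated convergence apply to $\Phi$. Continuous functional calculus is also continuous in measure. By spectral truncation, it therefore suffices to prove the inequalities for $\Phi$ in Lemmas \ref{det}, \ref{convex} and \ref{mixed} for bounded operators and finite $\tau$. In that case the logarithm of the Fuglede--Kadison determinant, $\ld(A)=\tau\log|A|$, satisfies $\ld(AB)=\ld(A)+\ld(B)$ for invertible $A,B$.

For a measurable operator $S$, put
\[
u_S=(1+SS^*)^{-1/2},\quad v_S=(1+S^*S)^{-1/2},\quad e_S=\chi_{[0,1]}(|S|)\wedge\chi_{[0,1]}(|S^*|).
\]
Then
\begin{equation}\label{eS}
\tau(e_S^\perp)\le3\Phi(S),\qquad\|e_Su_S^{-1}\|_\infty\le\sqrt2,\qquad\|v_S^{-1}e_S\|_\infty\le\sqrt2 .
\end{equation}
Part (i) of the next lemma is a quantitative form of the subharmonicity of the determinant, which goes back to Brown \cite{B}.

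\begin{lemma}\label{det}
Suppose that $\Phi(S),\Phi(x)<\infty$, and let $z$ be uniformly distributed on the unit circle. Then:
\begin{itemize}
\item[(i)] $\Phi(S)+\Phi(u_Sxv_S)\le\E\,\Phi(S+zx)$;
\item[(ii)] $\frac12(\Phi(S+x)+\Phi(S-x))\le\Phi(S)+\Phi(x)$;
\item[(iii)] $|\Phi(S+x)-\Phi(S)|\le2\Lambda(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $u=u_S$, $v=v_S$, $B=vS^*xv$, $C=uxv$. Consider the columns $V=\binom{v}{Sv}$ and $W=\binom{0}{xv}$. Since $V^*V=1$ and $u^2+Sv^2S^*=1$, we have for $|z|=1$
\[
v(1+|S+zx|^2)v=|V+zW|^2=|1+zB|^2+|C|^2.
\]
Thus $\Phi(S+zx)-\Phi(S)=\tau\log|V+zW|^2$. The bound $\mu_t(V+W)\le1+\mu_t(x)$ and symmetry give (iii). The average of $|V\pm W|^2$ is $1+|xv|^2$, so concavity of $\tau\log$ gives (ii).

For $z\in\mathbb C$, put $A=1+zB$ and $G(z)=A^*A+|C|^2+\eps$. Since $AG^{-1}A^*\le1$,
\[
\partial\bar\partial\,\tau\log G=\tau\big(G^{-1}B^*(1-AG^{-1}A^*)B\big)\ge0 .
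\]
Hence $\E\,\tau\log G(z)\ge\tau\log G(0)\ge\Phi(C)$. Letting $\eps\to0$ proves (i).
\end{proof}

For $w\in L_2(\M,\tau)_+$, let $b_w=(1+w)^{-1/2}$. For matrices, convexity results of the following kind are due to Hiai \cite{H}.

\begin{lemma}\label{convex}
Let $0<r\le2$ and $\Phi(x)<\infty$. The function $a(w)=\|b_wxb_w\|_r^r\in[0,\infty]$ is convex, lower semi-continuous and decreasing on $L_2(\M,\tau)_+$. Moreover $a(tw)\le t^{-r}a(w)$ for $0<t\le1$.
\end{lemma}

\begin{proof}
If $0<k\le k'$, then $k'^{-1/2}=Ck^{-1/2}$ for a contraction $C$. This gives monotonicity and, as $1+tw\ge t(1+w)$, the last assertion. Semi-continuity follows from Fatou's lemma.

For $r<2$, $\|y\|_r^r$ is a constant multiple of $\int_0^\infty\Phi(ty)t^{-1-r}dt$. Also $\|y\|_2^2=\sup_tt^{-2}\Phi(ty)$. So it remains to show that $w\mapsto\Phi(b_wxb_w)$ is convex. Passing to $\tilde x$ and $w\oplus w$, we may take $x=x^*$. With $k=1+w$,
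\[
\Phi(b_wxb_w)=2\ld(k+ix)-2\ld(k).
\]
The second derivative of $\ld$ at $A$ in the direction $h$ is $-\operatorname{Re}\tau((A^{-1}h)^2)$. For $h=h^*$, put $h_0=b_whb_w$ and $y=b_wxb_w$. The second derivative of our function in the direction $h$ is
\[
2\tau(h_0^2)-2\operatorname{Re}\tau\big(((1+iy)^{-1}h_0)^2\big).
\]
It is non-negative because $\|(1+iy)^{-1}\|_\infty\le1$.
\end{proof}

For a projection $e$ of finite trace, let $T_ex=ex\oplus xe$, an operator affiliated with $\M\oplus\M$. Note that $\rk(T_ex)\le2\tau(e)$ and $\mu_{2t}(T_ex)\le\mu_t(x)$. The following is a variant of the alternatives in \cite{R,RX}.

\begin{proposition}\label{KP}
Let $E$ be an order continuous symmetric space and $X$ a subspace of $E(\M,\tau)$. Then either $X$ contains a normalized sequence equivalent to a disjoint sequence in $E$, or some $T_e$ maps $X$ isomorphically onto an admissible subspace of some $L_p(\M\oplus\M)$.
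\end{proposition}

\begin{proof}
By the Aoki--Rolewicz theorem, there is $\alpha>0$ with $\mu_t(x)\le C\|x\|t^{-1/\alpha}$ for $t\le1$. So $T_e$ is bounded into $L_p$ for $p<\alpha$. If the second alternative fails, then for every $e$ and $\eta>0$ there is a unit vector $x\in X$ with $\mu_\eta(ex)+\mu_\eta(xe)<\eta$.

Fix $\eps_n>0$. We construct unit vectors $x_n\in X$ and projections $p_k^n$, $k\le n$, of finite trace. They will be mutually orthogonal for fixed $n$ and decreasing for fixed $k$. At step $n$, choose $x_n$ as above for $e=\sum_{k<n}p_k^{n-1}$ and a small $\eta$. Removing two spectral projections from $p_k^{n-1}$ gives $p_k^n\le p_k^{n-1}$ with
\[
\tau(p_k^{n-1}-p_k^n)\le2\eta,\qquad\|p_k^nx_n\|_\infty\le\eta,\qquad\|x_np_k^n\|_\infty\le\eta .
\]
Let $f=\sum_{k<n}p_k^n$. Then $x_n-f^\perp x_nf^\perp$ has operator norm at most $2n\eta$ and rank at most $2\tau(e)$. For small $\eta$, order continuity therefore gives a projection $p_n^n\le f^\perp$ of finite trace with $\|x_n-p_n^nx_np_n^n\|<\eps_n$.

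If the numbers $\eta$ decrease fast enough, order continuity also shows that $p_k=\bigwedge_np_k^n$ satisfies $\|x_k-p_kx_kp_k\|\le C\eps_k$. The $p_k$ are mutually orthogonal. Hence $(p_kx_kp_k)$ is isometrically equivalent to a sequence of disjoint copies of the functions $\mu(p_kx_kp_k)$. For small $\eps_k$ it is equivalent to $(x_k)$.
\end{proof}

\section{Cones of convex functions}

In this section $H$ is the self-adjoint part of $L_2(\M,\tau)$, assumed separable, and $r>0$ is fixed. Let $\G$ be the set of lower semi-continuous convex functions $f:H\to[0,\infty]$, not identically $\infty$, such that
\[
f(w+h)\le f(w)\quad(h\ge0),\qquad f(tw)\le t^{-r}f(w)\quad(0<t\le1).
\]
This set is closed under sums and positive multiples. Put $N(f)=\inf_{\|w\|\le1}f(w)$, which is finite.

\begin{theorem}\label{select}
Let $\C\subset\G$ be closed under sums and positive multiples. Let $m:\C\to[0,\infty)$ satisfy $m(\theta a)=\theta m(a)$ and $m(a+b)\le C(m(a)+m(b))$. Assume that:
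\begin{itemize}
\item[(a)] for every $\eps>0$ there is $C_\eps$ such that $N(a_1+\dots+a_n)\le C_\eps n^{1+\eps}\max_iN(a_i)$ for all $n$ and $a_i\in\C$;
\item[(b)] $\inf\{m(a):a\in\C,\ N(a)=1\}=0$.
\end{itemize}
Then there are $a_k\in\C$ and a single $w\in H_+$ such that
\[
m(a_k)\to0,\qquad\inf_kN(a_k)>0,\qquad\sup_ka_k(w)<\infty .
\]
\end{theorem}

The proof uses the Moreau envelopes
\[
f^\lambda(w)=\min_{u\in H}\big(f(u)+\lambda\|u-w\|^2\big),\qquad\lambda>0.
\]
They are finite and belong to $\G$. The function $\sqrt{f^\lambda}$ is $\sqrt\lambda$-Lipschitz. As $\lambda$ increases, $f^\lambda$ increases and $f^\lambda/\lambda$ decreases. We have $(\theta f)^\lambda=\theta f^{\lambda/\theta}$ and $(f^L)^\lambda=f^{\lambda L/(\lambda+L)}$. The scaling condition in the definition of $\G$ gives
\begin{equation}\label{size}
\min(R^2,R^{-r}N(f))\le f^1(0)\le t^2+t^{-r}N(f)\qquad(0<t\le1\le R).
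\end{equation}
For $v_1,\dots,v_n\in H$, the element $v=(\sum v_i^2)^{1/2}$ dominates each $v_i$, and $\|v\|^2=\sum\|v_i\|^2$. Consequently
\begin{equation}\label{subadd}
(f_1+\dots+f_n)^\lambda\le f_1^\lambda+\dots+f_n^\lambda .
\end{equation}

The next lemma is an asymptotic converse to \eqref{subadd}, with no loss of constant. We say that a statement about $(l_1,\dots,l_n)$ holds \emph{eventually} if it holds for all large $l_1$, then all large $l_2$ depending on $l_1$, and so on. Finitely many such statements hold together eventually.

\begin{lemma}\label{lower}
Let $f_{i,l}\in\G$ and suppose that $f_{i,l}^\lambda\to g_i$ pointwise as $l\to\infty$, for $1\le i\le n$. Then for $w_0\in H$ and $\eps>0$, eventually
\[
\Big(\sum_ig_i\Big)^\lambda(w_0)-\eps\le\Big(\sum_if_{i,l_i}\Big)^\lambda(w_0)\le\sum_ig_i(w_0)+\eps .
\]
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{subadd}. For the lower bound we may take $\lambda=1$. Let $w$ minimize $\sum_ig_i(u)+\|u-w_0\|^2$, and let $w+v_{i,l}$ be the minimizer defining $f_{i,l}^1(w)$. Then $-2v_{i,l}$ is a subgradient of $f_{i,l}$ at $w+v_{i,l}$. Thus, for all $u,h\in H$,
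\begin{gather}
f_{i,l}(u)\ge f_{i,l}^1(w)+\|v_{i,l}\|^2-2\langle v_{i,l},u-w\rangle,\label{minor}\\
0\le f_{i,l}^1(w+h)-f_{i,l}^1(w)+2\langle v_{i,l},h\rangle\le\|h\|^2.\notag
\end{gather}
The $v_{i,l}$ are bounded. By the second line, $g_i$ is differentiable at $w$ and $v_{i,l}$ converges weakly to $\bar v_i=-\frac12\nabla g_i(w)$. Minimality of $w$ gives $\sum\bar v_i=w-w_0$.

Put $V=\sum v_{i,l_i}$. Sum \eqref{minor}, add $\|u-w_0\|^2$, and minimize over $u$. This gives
\[
\Big(\sum_if_{i,l_i}\Big)^1(w_0)\ge\sum_if_{i,l_i}^1(w)-\sum_{i\ne j}\langle v_{i,l_i},v_{j,l_j}\rangle+2\langle V,w-w_0\rangle .
\]
The iterated limit of the right side is
\[
\sum_ig_i(w)+\|w-w_0\|^2+\sum_i\|\bar v_i\|^2\ge\Big(\sum_ig_i\Big)^1(w_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{select}]
A \emph{profile} is a finite function $\sigma:(\lambda,w)\mapsto\sigma^\lambda(w)$ which is the pointwise limit of $f_l^\lambda(w)$ for some $f_l\in\G$. We then write $f_l\to\sigma$. Each $\sigma^\lambda$ belongs to $\G$. Put $|\sigma|=\sigma^1(0)$, and define multiples by $(\theta\sigma)^\lambda=\theta\sigma^{\lambda/\theta}$. A \emph{cone} is a set of profiles closed under positive multiples.

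By the equicontinuity noted above, pointwise convergence of profiles is metrizable, and the sets $\{|\sigma|\le R\}$ are compact. Call $\sigma$ \emph{non-trivial} if $|\sigma|>0$. In that case \eqref{size} shows that $N(f_l)$ is bounded and, for large $l$, bounded away from zero. It also shows that $|\theta\sigma|=1$ for some $\theta$.

Let $K_0$ be the set of limits of sequences $a_l\in\C$ with $m(a_l)\to0$. It is a closed cone, and by (b) it has a non-trivial element. For a finite list $\bt=(\sigma_1,\dots,\sigma_n)$ of profiles, put $\bt^\lambda=\sum\sigma_i^\lambda\in\G$. For a cone $K$, let $K'$ be the set of profiles $\sigma$ for which there are lists $\bt_l$ of elements of $K$ such that
\[
\bt_l^\lambda\to\sigma\qquad\text{for every }\lambda>0 .
\]
This means that $(\bt_l^\lambda)^\kappa\to\sigma^\kappa$ pointwise for all $\lambda,\kappa>0$. By monotonicity it suffices to check this when $\lambda$ or $1/\lambda$ is an integer. A diagonal argument shows that $K'$ is a closed cone. It increases with $K$.

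\smallskip
\noindent{\it Step 1: $K_0'\subset K_0$.}
Let $\sigma\in K_0'$. Fix $\eps>0$ and finitely many pairs $(\kappa,w)$. Take $L$ so large that $1/L\le\kappa\le\eps L$ for these pairs. Choose a list $\bt=(\sigma_i)$ in $K_0$ such that $(\bt^{1/L})^\kappa(w)$ and $(\bt^L)^\kappa(w)$ are within $\eps$ of $\sigma^\kappa(w)$.

Let $a_{i,l}\in\C$ satisfy $a_{i,l}\to\sigma_i$ and $m(a_{i,l})\to0$, and put $b=\sum_ia_{i,l_i}$. Eventually $m(b)<\eps$ and, by Lemma~\ref{lower},
\[
b^\kappa(w)\ge(\bt^\kappa)^\kappa(w)-\eps\ge\sigma^\kappa(w)-2\eps .
\]
Eventually we also have $b^L(u)\le\bt^L(u)+\eps$ at the minimizer $u$ defining $(\bt^L)^\kappa(w)$. Hence
\[
b^\kappa(w)\le(1+\kappa/L)(b^L)^\kappa(w)\le(1+\eps)(\sigma^\kappa(w)+2\eps).
\]
So $\sigma\in K_0$.

\smallskip
\noindent{\it Step 2: if a cone $K\subset K_0$ has a non-trivial element $\sigma$, so does $K'$.}
Put $\nu(\lambda)=N(\sigma^\lambda)$. This function increases. Also $\nu(1)>0$, since otherwise the scaling condition and continuity would give $\sigma^1(0)=0$.

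Let $a_l\in\C$ satisfy $a_l\to\sigma$ and $N(a_l)\le R$, and assume $C_\eps,R\ge1$. Given $n$, put $\theta=(C_\eps Rn^\eps)^{-1}$ and $b=(\theta/n)\sum_{i\le n}a_{l_i}$. By (a), $N(b)\le1$, so $b^1(0)\le2$. Lemma~\ref{lower} yields $(\theta\cdot\sigma^{n/\theta})^1(0)\le2$. By \eqref{size},
\[
\nu(n)\le\nu(n/\theta)\le2^{r+1}C_\eps Rn^\eps .
\]
As this holds for all $\eps$, there are $A_l\ge l$ with $\nu(lA_l)\le2\nu(A_l)$. The numbers $\theta_l=1/\nu(A_l)$ satisfy $\theta_lA_l\to\infty$.

The functions $g_{l,j}=\theta_l\cdot\sigma^{jA_l}$ satisfy $1\le N(g_{l,j})\le2$ for $1\le j\le l$. Along a subsequence of $l$, they converge for each $j$ to a profile $\rho_j$ with $1\le|\rho_j|\le3$. The $\rho_j$ increase to a non-trivial profile $\rho$. Choose $j_l\to\infty$ so slowly that $g_{l,j_l}\to\rho$ and $g_{l,j_l^3}\to\rho$.

Let $\bt_l$ consist of $n_l=\lceil\theta_lj_l^2A_l\rceil$ copies of $(\theta_l/n_l)\sigma$. For fixed $\lambda$ and large $l$, the function $\bt_l^\lambda=\theta_l\cdot\sigma^{\lambda n_l/\theta_l}$ lies between $g_{l,j_l}$ and $g_{l,j_l^3}$. Thus $\rho\in K'$.

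\smallskip
\noindent{\it Step 3: a minimal cone.}
Consider the closed cones $K\subset K_0$ which have a non-trivial element and satisfy $K'\subset K$. By Step 1, $K_0$ is one of them. Each meets the compact set $\{|\sigma|=1\}$, so Zorn's lemma gives a minimal one, $K$. By Step 2 and monotonicity, $K'$ is another such cone. Hence $K'=K$.

\smallskip
\noindent{\it Step 4: the construction.}
Let $L_k=4^k$. We find constants $c,C>0$, lists $\bt_k$ in $K$, and $w_k\in H$ such that
\begin{equation}\label{nest}
(\bt_k^1)^1(0)>c,\qquad\bt_k^{L_k}(w_k)<C,\qquad\|w_{k+1}-w_k\|^2\le C/L_k .
\end{equation}
Let $\bt_0$ consist of one non-trivial element of $K$, let $w_0=0$, and choose $c,C$ accordingly.

Suppose that $\bt_k=(\sigma_1,\dots,\sigma_n)$ is given. Since $\sigma_i\in K'$, there are lists $\bt_{i,l}$ in $K$ with $\bt_{i,l}^\lambda\to\sigma_i$ for every $\lambda$. Let $\bt_{k+1}$ be the concatenation of $\bt_{1,l_1},\dots,\bt_{n,l_n}$. Apply Lemma~\ref{lower} to the functions $\bt_{i,l}^1$ with $\lambda=1$, and to the functions $\bt_{i,l}^{L_{k+1}}$ with $\lambda=L_k$. Eventually
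\[
(\bt_{k+1}^1)^1(0)>c,\qquad(\bt_{k+1}^{L_{k+1}})^{L_k}(w_k)<C .
\]
Take for $w_{k+1}$ the minimizer in the second expression. This proves \eqref{nest}.

Finally, apply the same argument to $\bt_k$, using approximating sequences from $\C$ in place of the lists $\bt_{i,l}$. We obtain $a_k\in\C$ and $w_k'\in H$ with
\[
m(a_k)<2^{-k},\quad a_k^1(0)>c,\quad a_k(w_k')<C,\quad\|w_k'-w_k\|^2\le C/L_k .
\]
By \eqref{size}, $\inf N(a_k)>0$. The $w_k'$ converge geometrically to some $w_\infty$. The element $w=|w_\infty|+\sum_k|w_k'-w_\infty|$ of $H_+$ dominates every $w_k'$, so $a_k(w)<C$ for all $k$.
\end{proof}

\section{Strongly embedded subspaces}

In this section and the next, $X$ is an infinite dimensional admissible subspace of $L_p(\M,\tau)$ and $r=p(X)$. We may assume that $p<\min(r,1)$. We may also replace $X$ by a separable subspace with the same $r$. Passing to the algebra generated by the polar and spectral decompositions of a dense sequence in $X$, we may then assume that $L_2(\M,\tau)$ is separable.

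We keep the quasi-norm $\|\cdot\|$ of $X$ fixed while changing its embedding. Constants $c,C>0$ may depend on the embedding and may change from line to line. Fix $s<r$ with
\[
r-s<rs/8 .
\]
Then $2s>r$, and $s>1$ if $r=2$.

For any admissible embedding there is $\delta>0$ such that
\begin{equation}\label{strong}
\mu_{3\delta}(x)\ge\delta\|x\|\qquad(x\in X).
\end{equation}
Together with \eqref{cut}, this gives
\begin{equation}\label{below}
\Phi(uxv)\ge c\log(1+c\|x\|^2)\qquad(x\in X)
\end{equation}
in the following two cases:
\begin{itemize}
\item $u=v=b_w$ with $\|w\|_2\le1$ (cut by $\chi_{[0,\delta^{-1/2}]}(w)$);
\item $u=u_S$ and $v=v_S$ with $\Phi(S)\le\delta/3$ (cut by $e_S$ and use \eqref{eS}).
\end{itemize}

We begin with a change of density in the spirit of Nikishin's exhaustion argument \cite{N}; compare \cite{JP,PR}. Let $\M_1=L_\infty(\mathbb T^{\mathbb N})\bar\otimes\M$, with coordinate functions $z_i$.

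\begin{lemma}\label{density}
There is $S\in L_p(\M_1)$ such that $Jx=u_Sxv_S$ maps $X$ isomorphically onto an admissible subspace of $L_s(\M_1)$.
\end{lemma}

\begin{proof}
Take $t$ with $\max(p,s)<t<r$, and put
\[
\Gamma(x_1,\dots,x_n)=\E\,\Phi\Big(\sum z_ix_i\Big)-\sum\|x_i\|^t .
\]
Since $\Phi(x)\le C\|x\|^p$ and $X$ has type $t$, we have $\Gamma\le CA^{p/t}-A$, where $A=\sum\|x_i\|^t$. So $\Gamma$ is bounded above, and $A$ is bounded where $\Gamma\ge0$.

Choose $x_1,x_2,\dots$ successively, each time increasing $\Gamma$ by at least half the supremum of the possible increments. That supremum is non-negative, since $0$ may be chosen. The suprema tend to zero, $\sum\|x_i\|^t<\infty$, and $S=\sum z_ix_i$ converges in $L_p(\M_1)$. By Lemma~\ref{det}(iii), $\Phi$ is continuous on $L_p(\M_1)$. Hence, with a new independent variable $z$,
\[
\E_z\Phi(S+zx)\le\Phi(S)+\|x\|^t\qquad(x\in X).
\]
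Lemma~\ref{det}(i) gives $\Phi(Jx)\le\|x\|^t$. Applied to multiples of $x$, this shows that $J$ is bounded into weak $L_t$. As the ranks are bounded, $J$ is bounded into $L_s$. Since $u_S^{-1}$ and $v_S^{-1}$ are measurable, $Jx_n\to0$ in measure implies $x_n\to0$ in measure, hence in $X$.
\end{proof}

In the next two lemmas we identify $X$ with $JX$. Let $Z,Z_1,Z_2,\dots$ be independent rotation invariant complex $r$-stable variables with the same law (Gaussian if $r=2$). The function $g(\lambda)=\E\log(1+\lambda^2|Z|^2)$ satisfies
\[
c\min(\lambda,1)^r\le g(\lambda)\le C\lambda^r .
\]
For a finite family $F=(x_i)$ in $X$, put
\[
Y_F=\sum Z_ix_i,\qquad[F]=(\E\|Y_F\|^s)^{r/s},\qquad a_F(w)=\sum\|b_wx_ib_w\|_r^r .
\]
We set $a_F(w)=\infty$ when $w$ is not positive. Put also
\[
m(F)=\sum\|x_i\|^r\quad(r<2),\qquad m(F)=\sup_{\|c\|_2\le1}\Big\|\sum c_ix_i\Big\|^2\quad(r=2).
\]
By Lemma~\ref{det}(ii), for any operators $S$ and $x_i$ on which $\Phi$ is finite,
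\begin{equation}\label{upper}
\E\,\Phi\Big(S+\sum Z_ix_i\Big)\le\Phi(S)+C\sum\|x_i\|_r^r .
\end{equation}

We recall the tail estimate for stable vectors. Suppose that $\Pb(\|Y_F\|>1)\le\frac14$. A sum of $n$ independent copies $Y_j$ of $Y_F$ has the law of $n^{1/r}Y_F$. L\'evy's reflection argument gives $\Pb(\max_j\|Y_j\|>Cn^{1/r})\le\frac12$, and so $\Pb(\|Y_F\|>Cn^{1/r})\le1/n$. It follows by homogeneity that, for every $F$ with $[F]>0$,
\begin{equation}\label{tail}
\Pb(\|Y_F\|>t)\le C[F]t^{-r},\qquad\Pb(\|Y_F\|^r>c[F])\ge\tfrac14 .
\end{equation}

\begin{lemma}\label{gauge}
For every finite family $F$, $c[F]\le N(a_F)\le C[F]$.
\end{lemma}

\begin{proof}
By homogeneity, assume $[F]=1$. If $\|w\|_2\le1$, then \eqref{tail}, \eqref{below} and \eqref{upper} give $c\le\E\,\Phi(b_wY_Fb_w)\le Ca_F(w)$. This is the first inequality.

For the second, let $Z_i(t)$ be independent stable L\'evy processes with $Z_i(1)=Z_i$, and let $Y(t)=\sum Z_i(t)x_i$. Divide $[0,1]$ into $n$ equal intervals. Add the increments of the $Z_i(t)x_i$ one at a time, ordered first by interval and then by $i$. Let $S$ be the sum accumulated before a given increment of $Z_i(t)x_i$. By Lemma~\ref{det}(i), that increment raises $\E\,\Phi$ by at least
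\[
\E\,\tau\, g(n^{-1/r}|u_Sx_iv_S|)\ge\frac cn\,\E\,\tau\big(\min(|u_Sx_iv_S|^r,n)\big).
\]
For fixed $t$, the sums $S$ belonging to the interval containing $t$ converge almost surely to $Y(t)$. Fatou's lemma gives
\[
\int_0^1\E\sum_i\|u_{Y(t)}x_iv_{Y(t)}\|_r^r\,dt\le C\,\E\,\Phi(Y_F).
\]

Apply this to $(2^{-k}x_i)$, $k\ge0$, and note that $\E\,\Phi(2^{-k}Y(t))\le C2^{-ks}$ for $t\le1$. We find a value $S_k$ of the process $2^{-k}Y$ such that
\[
\Phi(S_k)+2^{-kr}\sum_i\|u_{S_k}x_iv_{S_k}\|_r^r\le C2^{-ks}.
\]
By \eqref{eS}, the increasing projections $f_k=\bigwedge_{j\ge k}e_{S_j}$ satisfy
\[
\tau(f_k^\perp)\le C2^{-ks},\qquad\sum_i\|f_kx_if_k\|_r^r\le C2^{k(r-s)} .
\]
Put $f_{-1}=0$, $d_k=f_k-f_{k-1}$ and $w=\sum_{k\ge0}(2^{ks/4}-1)d_k$. Then $\|w\|_2\le C$ and
\[
b_wx_ib_w=\sum_{k\ge0}b_w(d_kx_if_k+f_{k-1}x_id_k)b_w .
\]
In $\ell_r(L_r)$, the $k$-th term has quasi-norm at most $C2^{-ks/8}2^{k(r-s)/r}$. This decreases geometrically, by the choice of $s$. So $a_F(w)\le C$, and rescaling $w$ gives $N(a_F)\le C$.
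\end{proof}

By Lemmas \ref{convex} and \ref{gauge}, the set $\C$ of all $a_F$ is contained in $\G$. It is closed under sums and positive multiples. Define $m(a)=\inf\{m(F):a_F=a\}$. In the next proof, the use of submultiplicativity follows Maurey and Pisier \cite{MP}.

\begin{lemma}\label{hyp}
The pair $(\C,m)$ satisfies the hypotheses of Theorem~\ref{select}.
\end{lemma}

\begin{proof}
The algebraic conditions on $m$ are clear. Let $s<t<r$, and let $F$ be the concatenation of $F_1,\dots,F_n$. Type $t$ and \eqref{tail} give
\[
\E\|Y_F\|^t\le C_t\sum_j\E\|Y_{F_j}\|^t\le C_t\,n\max_j[F_j]^{t/r}.
\]
Thus $[F]\le C_tn^{r/t}\max_j[F_j]$, and (a) follows from Lemma~\ref{gauge}.

If $r=2$, then $X$ is normable, since $s>1$. Dvoretzky's theorem gives families with $m(F)\le C$ and $[F]$ arbitrarily large. This proves (b) in that case.

Let $r<2$, and suppose that (b) fails, so that $N(a_F)\le Cm(F)$ for all $F$. By \eqref{below} and Lemma~\ref{det}(ii), whenever $\|w\|_2\le1$,
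\begin{equation}\label{rad}
c\,\E\log\Big(1+c\Big\|\sum\epsilon_ix_i\Big\|^2\Big)\le\sum\Phi(b_wx_ib_w)\le Ca_F(w).
\end{equation}
So the left side is at most $Cm(F)$. By the Kahane and Paley--Zygmund inequalities, $\E\|\sum\epsilon_ix_i\|^r$ is bounded when $m(F)$ is small. Hence $X$ has type $r$.

Let $T(n)$ be the least constant such that
\[
\E\Big\|\sum_{i\le n}\epsilon_ix_i\Big\|^2\le T(n)\,\frac1n\sum_{i\le n}\|x_i\|^2 .
\]
It is increasing and submultiplicative. If $T(n_0)<n_0^{2/r}$ for some $n_0$, then $T(n)\le Cn^{2/t}$ for some $t\in(r,2)$. Grouping vectors according to the dyadic size of their quasi-norms would then give type $t'$ for all $t'<t$. This is impossible, so $T(n)\ge n^{2/r}$ for all $n$.

For $n=2^k$, choose $F=(x_i)_{i\le n}$ with $\sum\|x_i\|^2=n$ and $\E\|\sum\epsilon_ix_i\|^2\ge n^{2/r}/2$. Then $m(F)\le n$. For $0\le j\le k$, split $F$ into blocks of length $2^j$. Let $B=2^{-j/r}\sum_{i\in I}\epsilon_ix_i$, where $I$ is a uniformly chosen block.

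Type $r$ within each block and H\"older's inequality give $\E\|B\|^2\le C$. Type $r$ across the blocks gives
\[
cn\le\E\Big\|\sum\epsilon_ix_i\Big\|^r\le Cn\,\E\|B\|^r .
\]
As $r<2$, it follows that $\Pb(\|B\|>c)\ge c$. Apply the first inequality of \eqref{rad} to each scaled block and add. For $\|w\|_2\le1$ we get
\[
cn\le2^j\sum_i\Phi(2^{-j/r}b_wx_ib_w).
\]
Now $\sum_{j\ge0}2^j\log(1+2^{-2j/r}t^2)\le Ct^r$ for all $t>0$. Summing over $j$ gives $N(a_F)\ge cnk\ge ck\,m(F)$. This is a contradiction for large $k$.
\end{proof}

We return to the original embedding $X\subset L_p(\M)\subset L_p(\M_1)$.

\begin{proposition}\label{families}
For every $\eta>0$ there are a projection $e\in\M_1$ with $\tau(e^\perp)<\eta$ and finite families $F_n$ in $X$ such that $x\mapsto exe$ is bounded from $X$ into $L_s(\M_1)$ and
\[
[F_n]=1,\qquad m(F_n)\to0,\qquad\sup_n\sum_{x\in F_n}\|exe\|_r^r<\infty .
\]
\end{proposition}

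\begin{proof}
Theorem~\ref{select} and Lemma~\ref{gauge} give $w$ and families $F_n$ with $[F_n]=1$, $m(F_n)\to0$, and $\sum_{x\in F_n}\|b_wu_Sxv_Sb_w\|_r^r$ bounded. Here $S$ is from Lemma~\ref{density}. The operators $(b_wu_S)^{-1}$ and $(v_Sb_w)^{-1}$ are measurable. Choose $e$ with $\tau(e^\perp)<\eta$ such that $e(b_wu_S)^{-1}$ and $(v_Sb_w)^{-1}e$ are bounded.
\end{proof}

For $\eta\le\delta$, \eqref{cut} and \eqref{strong} show that $x\mapsto exe$ is an isomorphism onto an admissible subspace of $L_s(\M_1)$. We now identify $X$ with this subspace and write $Y_n=Y_{F_n}$. Let $\mathcal F$ be the set of functions $G:X\to\mathbb R$ such that
\[
|G(S+x)-G(S)|\le2\Lambda(x)\qquad(S,x\in X).
\]
It contains $\Phi$. Put $\beta=\min(s,1)$. Since the ranks are bounded, Jensen's inequality gives $\Lambda(x)\le C\log(1+\|x\|^\beta)$ on $X$.

\begin{lemma}\label{sample}
Let $\mathcal F_1\subset\mathcal F$ be finite, $B\subset X$ compact, and $\eps>0$. For every large $n$ there is $y\in X$ such that
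\[
|G(S+\lambda y)-\E\,G(S+\lambda Y_n)|\le\eps\qquad(G\in\mathcal F_1,\ S\in B,\ |\lambda|\le1).
\]
\end{lemma}

\begin{proof}
If $r<2$, then $2\beta>r$ and $\Pb(|Z|>t)\le Ct^{-r}$. The Efron--Stein inequality gives
\[
\operatorname{Var}G(S+\lambda Y_n)\le C\sum_{x\in F_n}\E\log^2(1+\|Zx\|^\beta)\le Cm(F_n).
\]
If $r=2$, then $G$ is Lipschitz, and the Gaussian Poincar\'e inequality gives the same bound.

By \eqref{tail}, there is $R$ with $\Pb(\|Y_n\|\le R)\ge\frac12$ for all $n$. The functions $(S,\lambda)\mapsto G(S+\lambda y)$ with $\|y\|\le R$, and the functions $(S,\lambda)\mapsto\E\,G(S+\lambda Y_n)$, form an equicontinuous family. So it suffices to obtain the estimate, with $\eps/2$ and $\|y\|\le R$, on a finite net independent of $n$. For large $n$, Chebyshev's inequality provides such a value $y$ of $Y_n$.
\end{proof}

\begin{theorem}\label{core}
Every infinite dimensional admissible subspace $X$ contains a sequence $(y_k)$ equivalent to the unit vector basis of $\ell_r$, where $r=p(X)$. If $r<2$, it can be chosen so that
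\[
\mu_t(y_k)\ge ct^{-1/r}\qquad(t_k<t<c)
\]
for some $c>0$ and some $t_k\to0$.
\end{theorem}

\begin{proof}
Since $\mu(exe)\le\mu(x)$, we may work with the embedding just fixed. There are $c_0,C_0,\delta_0>0$ such that
\begin{equation}\label{increment}
\Phi(S)+c_0|\lambda|^r\le\E\,\Phi(S+\lambda Y_n)\le\Phi(S)+C_0|\lambda|^r ,
\end{equation}
where the upper bound holds for all $S\in X$ and $\lambda$, and the lower bound holds when $\Phi(S)\le\delta_0$ and $|\lambda|\le1$.

The upper bound is \eqref{upper}. For the lower bound, \eqref{below} and \eqref{tail} give $\E\,\Phi(u_SY_nv_S)\ge c$. Let $j=\lceil|\lambda|^{-r}\rceil$. In law, $Y_n$ is a sum of $j$ independent copies of $j^{-1/r}Y_n$. By Lemma~\ref{det}(ii),
\[
c\le\E\,\Phi(u_SY_nv_S)\le j\,\E\,\Phi(\lambda u_SY_nv_S).
\]
Now apply Lemma~\ref{det}(i).

Fix $0<\theta\le\min(1,\delta_0/2C_0)$, and $\eps_k>0$ with $\sum\eps_k\le c_0\theta/2$. Choose $y_k$ successively by Lemma~\ref{sample}, with $G=\Phi$, error $\eps_k$, and
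\[
B_k=\Big\{\sum_{i<k}c_iy_i:|c_i|\le1\Big\}.
\]
Suppose that $\sum|c_k|^r=\theta$. By the upper bound in \eqref{increment}, $\Phi\le\delta_0$ at every partial sum of $\sum c_ky_k$. So the lower bound applies at each step, and
\[
c_0\theta/2\le\Phi\Big(\sum c_ky_k\Big)\le\delta_0 .
\]
On $X$ we have $c\log(1+c\|x\|^2)\le\Phi(x)\le C\|x\|^s$. Thus $(y_k)$ is equivalent to the basis of $\ell_r$. The constants of equivalence do not depend on the choices made in Lemma~\ref{sample}.

Now let $r<2$. Taking $S=0$, we get numbers $\lambda_k\to0$ such that
\[
c_0\lambda^r/2\le\Phi(\lambda y_k)\le2C_0\lambda^r\qquad(\lambda_k\le\lambda\le1).
\]
For $L\ge1$ and $t\ge0$,
\[
\log(1+t^2)\le2L^{-2}\log(1+L^2t^2)+\log(1+t^2/L^2)+\log(1+L^2)\chi_{\{t>1/L\}} .
\]
Apply this to $\lambda|y_k|$ with $L\lambda_k\le\lambda\le1/L$. The traces of the first two terms on the right add up to at most $C_0(4L^{r-2}+2L^{-r})\lambda^r$. For a large fixed $L$, this is at most $c_0\lambda^r/4$. Hence
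\[
\tau(\chi_{(t,\infty)}(|y_k|))\ge ct^{-r}\qquad(1\le t\le1/(L^2\lambda_k)),
\]
which is the second assertion.
\end{proof}

\section{Almost isometric copies}

Put
\[
\Delta_y\Phi(S)=\tfrac12(\Phi(S+y)+\Phi(S-y))-\Phi(S),\qquad R_S=(1+i\tilde S)^{-1}.
\]

\begin{lemma}\label{mixed}
There is an absolute constant $C$ such that, if $\Phi$ is finite at $S,S',y$ and $K\ge1$, then
\[
|\Delta_y\Phi(S')-\Delta_y\Phi(S)|\le C\big(\Phi(K^3\tilde y(R_{S'}-R_S))+\Phi(y/K)\big).
\]
\end{lemma}

\begin{proof}
Let $a=\tilde yR_S$, $a'=\tilde yR_{S'}$ and $d=a'-a$. Since $\Phi(S)=\ld(1+i\tilde S)$, we have $\Phi(S\pm y)-\Phi(S)=\ld(1\pm ia)$. So $2\Delta_y\Phi(S)=\ld(1+a^2)$. Also $(1\pm ia)^{-1}=1\mp i\tilde yR_{S\pm y}$. Therefore
\[
2\Delta_y\Phi(S')-2\Delta_y\Phi(S)=\ld(1+W)\le\Lambda(W),
\]
where
\[
W=(a'd+da)(1-i\tilde yR_{S+y})(1+i\tilde yR_{S-y}).
\]
This is a sum of eight products. Each has one factor $d$, and $j\in\{1,2,3\}$ further factors whose singular values are at most $\mu(\tilde y)$. Apply subadditivity of $\Lambda$, \eqref{horn}, and the scalar inequality
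\[
\log(1+\alpha t^j)\le2\log(1+K^6\alpha^2)+2\log(1+t^2/K^2)\qquad(\alpha,t\ge0).
\]
Then exchange $S$ and $S'$.
\end{proof}

\begin{proposition}\label{isometric}
Let $X$ be an infinite dimensional admissible subspace, $r=p(X)$, and $\eps>0$. There is a sequence $(z_l)$ in $X$ such that $|\Phi(\sum c_lz_l)-1|\le\eps$ for every finitely supported $(c_l)$ with $\sum|c_l|^r=1$.
\end{proposition}

\begin{proof}
{\it Step 1: choice of the embedding.}
Suppose that $\tau(e^\perp)\le2\eta\le\delta$ and $\Phi(exe)\le2$. By \eqref{cut} and \eqref{strong}, $\|x\|$ is bounded independently of $e$ and $\eta$. Lemma~\ref{det}(iii) and H\"older's inequality give
\[
|\Phi(x)-\Phi(exe)|\le2\Lambda(x-exe)\le C\eta^{1/2}\|x\|^{p/2}.
\]
Fix $\eta$ so that this is at most $\eps/2$. It suffices to prove the proposition, with $\eps/2$, for $eXe$, where $e$ is any projection with $\tau(e^\perp)\le2\eta$.

Take $e$ and $F_n$ from Proposition~\ref{families}. Regard $\xi_n=(exe)_{x\in F_n}$ as an element of $\ell_r(L_r)$, and put
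\[
\alpha_n(t)=\inf\{\|f\xi_nf\|_r:f\text{ a projection},\ \tau(f^\perp)\le t\}.
\]
Along a subsequence, $\alpha_n(t)\to\alpha(t)$ for all rational $t>0$. Along a further subsequence, there are projections $f_n$ with $\sum\tau(f_n^\perp)<\eta$ such that $\xi_n'=f_n\xi_nf_n$ satisfies $\limsup\|\xi_n'\|_r\le\alpha(0+)$.

Let $q$ be a projection with $\tau(q)\le t$. By the reverse Minkowski inequality in $L_{r/2}$, for large $n$,
\[
\|q\xi_n'\|_r^2\le\|\xi_n'\|_r^2-\|q^\perp\xi_n'\|_r^2\le\|\xi_n'\|_r^2-\alpha_n(2t)^2 .
\]
The same holds for $\xi_n'q$. Replace $e$ by $e\wedge\bigwedge_nf_n$, and identify $X$ with $eXe$. Then everything from Proposition~\ref{families} onwards applies, and in addition
\begin{equation}\label{equi}
\lim_{t\to0}\ \limsup_n\ \sup_{\tau(q)\le t}\ \sum_{x\in F_n}\big(\|qx\|_r^r+\|xq\|_r^r\big)=0 .
\end{equation}
By the proof of Theorem~\ref{core}, there is $T_0$ such that every sequence $(y_k)$ constructed there satisfies $\Phi(\sum c_ky_k)\ge2$ when $\sum|c_k|^r\ge T_0$.

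\smallskip
\noindent{\it Step 2: regularity of increments.}
For $G\in\mathcal F$, put
\[
D_{n,t}G(S)=t^{-1}\big(\E\,G(S+t^{1/r}Y_n)-G(S)\big).
\]
Fix $0<\gamma<\frac12$; constants below do not depend on $\gamma$. We claim that, after discarding finitely many $n$, there is $\rho>0$ such that $G=\Phi$ satisfies
\begin{equation}\label{regular}
|D_{n,t}G|\le C_0,\qquad|D_{n,t}G(S')-D_{n,t}G(S)|\le\gamma\quad\text{if }\|S-S'\|\le\rho
\end{equation}
for all $n$ and $t>0$.

The first bound follows from \eqref{upper} and Lemma~\ref{det}(i). For the second, put $T=R_{S'}-R_S$. We have $\widetilde{Zx}=\operatorname{diag}(Z,\bar Z)\tilde x$. So Lemmas \ref{mixed} and \ref{det}(ii) give
\[
|D_{n,t}\Phi(S')-D_{n,t}\Phi(S)|\le CK^{3r}\sum_{x\in F_n}\|\tilde xT\|_r^r+CK^{-r}.
\]
Fix $K$ large. We have $\|T\|_\infty\le2$ and $T=-iR_{S'}(\tilde S'-\tilde S)R_S$. Given $\kappa>0$, a small $\rho$ therefore ensures that some projection $Q$ of trace at most $\kappa$ satisfies $\|Q^\perp T\|_\infty\le\kappa$. Let $q$ be the join of the left supports of the four entries of $Q$. Then $Q\le q\oplus q$ and $\tau(q)\le4\kappa$. Writing $\tilde xT=\tilde xQT+\tilde xQ^\perp T$, we obtain the claim from \eqref{equi}.

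Let $\mathcal F_0$ be the set of $G\in\mathcal F$ satisfying \eqref{regular}. Choose $0<h\le\gamma$ so small that:
\begin{itemize}
\item $\Pb(\|h^{1/r}Y_n\|>\rho)\le\gamma$ for all $n$;
\item $\|\sum c_ky_k\|\le\rho$ whenever $\sum|c_k|^r\le2h$, for every sequence $(y_k)$ constructed as in Theorem~\ref{core}.
\end{itemize}
If $G\in\mathcal F_0$ and $kt\le h$, telescoping and stability give
\[
D_{n,kt}G(S)=\frac1k\sum_{j=0}^{k-1}\E\,D_{n,t}G(S+(jt)^{1/r}Y_n).
\]
This is within $(1+2C_0)\gamma$ of $D_{n,t}G(S)$. Comparing commensurable values of $t$ and using continuity, we get
\begin{equation}\label{linear}
|D_{n,t}G-D_{n,h}G|\le C\gamma\qquad(0<t\le h).
\end{equation}

\smallskip
\noindent{\it Step 3: replacement.}
Fix a free ultrafilter $\mathcal U$. For $G\in\mathcal F_0$, put
\[
LG=\lim_{n,\mathcal U}D_{n,h}G,\qquad PG=G+hLG .
\]
The limit is uniform on compact sets, by equicontinuity. The function $PG$ is a limit of averages of translates of $G$, so $PG\in\mathcal F_0$. The exchange of this limit with expectations is justified by uniform convergence on compact sets and the integrable bound $2\Lambda$. Also $|LG|\le C_0$, and $|LG(S)-LG(S')|\le\gamma$ if $\|S-S'\|\le\rho$.

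Put $V_j=P^j\Phi$ for $0\le j\le J_0=\lceil T_0/h\rceil$. Construct $(y_k)$ as in Theorem~\ref{core}, with $\sum\eps_k\le\gamma$ and with two additional requirements at step $k$. Choose $n$ such that $|D_{n,h}V_j-LV_j|\le\gamma$ on $B_k$ for all $j$, and apply Lemma~\ref{sample} to all the $V_j$. By \eqref{linear}, for $S\in B_k$ and $|\lambda|^r\le h$,
\[
\big|V_j(S+\lambda y_k)-V_j(S)-|\lambda|^rLV_j(S)\big|\le C\gamma|\lambda|^r+\eps_k .
\]

Suppose that $\sum|c_k|^r=Jh$ with $J\le J_0$, and that $|c_k|^r\le\gamma h$ for all $k$. Divide the indices into $J$ consecutive groups, each of weight $\sum|c_k|^r$ within $2\gamma h$ of $h$. Let $S_j$ be the sum of $c_ky_k$ over the first $j$ groups. Within the $j$-th group, the partial sums stay within $\rho$ of $S_{j-1}$. Since $V_{J-j+1}=V_{J-j}+hLV_{J-j}$, we get
\[
|V_{J-j}(S_j)-V_{J-j+1}(S_{j-1})|\le C\gamma h+\sum_{k\in\text{group }j}\eps_k .
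\]
Summing over $j$,
\[
\Big|\Phi\Big(\sum c_ky_k\Big)-V_J(0)\Big|\le C\gamma(T_0+1).
\]
For small $\gamma$, this gives $V_{J_0}(0)>1$. As $V_0(0)=0$ and $|V_{j+1}(0)-V_j(0)|\le C_0h$, some $J$ satisfies $|V_J(0)-1|\le C_0h$. Take consecutive intervals $I_l$ of a common length $n\ge J/\gamma$, and put
\[
z_l=(Jh/n)^{1/r}\sum_{k\in I_l}y_k .
\]
For small $\gamma$, this sequence has the required property.
\end{proof}

\section{Subspaces of Lorentz spaces}

We first treat general symmetric spaces. For $0<r<2$, consider the condition
\begin{equation}\label{condition}
\sup_{0<\eps<1}\|t^{-1/r}\chi_{(\eps,1)}\|_E<\infty .
\end{equation}

\begin{theorem}\label{symmetric}
Let $E$ be an order continuous symmetric space, $X$ an infinite dimensional subspace of $E(\M,\tau)$, and $r=p(X)$. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $X$ contains a normalized sequence equivalent to a disjoint sequence in $E$;
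\item[(ii)] $X$ contains $\ell_r$, and either $r=2$ or \eqref{condition} holds.
\end{itemize}
\end{theorem}

\begin{proof}
If (i) fails, then some $T_eX$ is an admissible copy of $X$, by Proposition~\ref{KP}. Theorem~\ref{core} gives a sequence $(x_k)$ in $X$ equivalent to the basis of $\ell_r$. If $r<2$, it also gives
\[
\mu_t(x_k)\ge\mu_{2t}(T_ex_k)\ge ct^{-1/r}\qquad(t_k<t<c),
\]
with $t_k\to0$. Since $(x_k)$ is bounded in $E(\M,\tau)$, \eqref{condition} follows.
\end{proof}

\begin{corollary}\label{transfer}
Let $E$ be an order continuous symmetric space and $0<r<\infty$, $r\ne2$. The following are equivalent:
\begin{itemize}
\item[(1)] $\ell_r$ embeds into $E(\M,\tau)$ for some $(\M,\tau)$;
\item[(2)] $\ell_r$ embeds into $E$;
\item[(3)] $E$ has a disjoint sequence equivalent to the basis of $\ell_r$, or $r<2$ and \eqref{condition} holds.
\end{itemize}
\end{corollary}

\begin{proof}
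Every basic sequence in $\ell_r$ has a block sequence equivalent to the unit vector basis. Also $p(\ell_r)=\min(r,2)$. So Theorem~\ref{symmetric} gives (1)$\Rightarrow$(3). Clearly (2)$\Rightarrow$(1).

For (3)$\Rightarrow$(2), assume \eqref{condition}. Realize the stable variables $Z_k$ on $(0,1)$. Put $W_k=Z_k\chi_{\{|Z_k|\le R_k\}}$, where $\sum\Pb(|Z_k|>R_k)\le\frac14$. Let $f=\sum c_kW_k$ be a finite sum with $\|c\|_r=1$.

The variables $2W_k-Z_k$ are independent and have the law of $Z$. So $f$ is the average of two variables with that law, and $\mu_t(f)\le Ct^{-1/r}$. As $f$ is bounded, order continuity and \eqref{condition} give $\|f\|_E\le C$. On the other hand, $f=\sum c_kZ_k$ outside a set of measure at most $\frac14$. So $\mu_{1/4}(f)\ge\mu_{1/2}(Z)>0$, and $\|f\|_E\ge c$.
\end{proof}

The value $r=2$ is different, because a row of matrix units spans $\ell_2$ in $E(B(\ell_2))$ for every $E$. We come to our principal result.

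\begin{theorem}\label{main}
Let $0<p,q<\infty$, and let $X$ be an infinite dimensional subspace of $L_{p,q}(\M,\tau)$. If $X$ does not contain $\ell_q$, then $X$ contains $\ell_r$ for $r=p(X)$, and $r=2$ or $p<r<2$. In particular:
\begin{itemize}
\item[(i)] $\ell_r$ embeds into $L_{p,q}(\M,\tau)$ only if $r=q$, $r=2$ or $p<r<2$, and all these values occur in $L_{p,q}(0,1)$;
\item[(ii)] if $p<2$, every subspace which contains the spaces $\ell_p^n$ uniformly contains $\ell_q$.
\end{itemize}
\end{theorem}

\begin{proof}
The closed span of a normalized disjoint sequence in $L_{p,q}(0,\infty)$ contains $\ell_q$ \cite{CD}. So the second alternative of Theorem~\ref{symmetric} holds. For $E=L_{p,q}$, condition \eqref{condition} means that $r>p$. This proves the main assertion.

It implies the restriction in (i), since $\ell_r$ contains no $\ell_t$ with $t\ne r$. The listed values are realized by disjoint functions, by the Rademacher functions, and by the variables $W_k$ above. Under the hypothesis of (ii) we have $p(X)\le p$, so (ii) follows as well.
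\end{proof}

Now let $\A$ be an arbitrary von Neumann algebra, and let $L_p(\A)$ be Haagerup's space. It has type $\min(p,2)$ \cite{PX}. It consists of measurable operators affiliated with a semi-finite algebra $(\M,\tau)$, and
\begin{equation}\label{haagerup}
\mu_t(x)=t^{-1/p}\|x\|\qquad(x\in L_p(\A))
\end{equation}
by \cite[Lemma 4.8]{FK}. For $p<2$, it follows that $\Phi(x)=\kappa_p\|x\|^p$ with $0<\kappa_p<\infty$.

\begin{theorem}\label{Lp}
Let $0<p<2$, and let $X$ be an infinite dimensional subspace of $L_p(\A)$. For every $\eps>0$, $X$ has a subspace $(1+\eps)$-isomorphic to $\ell_{p(X)}$.
\end{theorem}

\begin{proof}
Put $r=p(X)\ge p$. Raynaud and Xu \cite[Section 5]{RX} proved that a subspace of $L_p(\A)$ which contains $\ell_p$ contains it almost isometrically. In that case $r=p$ and we are done. So assume that $X$ does not contain $\ell_p$. All projections $e$ below belong to $\M$ and have finite trace.

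We first show that $r>p$. Suppose that no $T_e$ is an isomorphism from $X$ into the measure topology. Given a finite dimensional subspace $X_0\subset X$, choose $e$ such that $\|y-eye\|_\infty$ is small on the unit ball of $X_0$. Then choose a unit vector $x\in X$ with $ex$ and $xe$ small in measure.

For $y$ in the unit ball of $X_0$ and $|\lambda|\le1$, the operators $y$, $\lambda x$ and $y+\lambda x$ are close in measure to $eye$, $\lambda e^\perp xe^\perp$ and their sum, respectively. The distribution function of that sum is the sum of the two distribution functions. By \eqref{haagerup}, $\|y+\lambda x\|^p$ is therefore as close as we wish to $\|y\|^p+|\lambda|^p$, uniformly in $y$ and $\lambda$. Induction produces $\ell_p$ in $X$, a contradiction. So some $T_eX$ is an admissible copy of $X$ in $L_{p/2}(\M\oplus\M)$. By Theorem~\ref{core}, $X$ contains $\ell_r$, and hence $r>p$.

Next we show that for every $\eta>0$ there is $e$ with
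\begin{equation}\label{corner}
\mu_\eta(e^\perp xe^\perp)\le\eta\|x\|\qquad(x\in X).
\end{equation}
Otherwise we can choose projections $e_k$ and unit vectors $x_k\in X$ successively, with $\mu_\eta(e_k^\perp x_ke_k^\perp)>\eta$ and
\[
\|e_k^\perp x_j\|_\infty\le1/k,\qquad\|x_je_k^\perp\|_\infty\le1/k\qquad(j<k).
\]
For $S=\sum_{j<k}z_jx_j$ with $|z_j|=1$, the operators $e_k^\perp u_S^{-1}$ and $v_S^{-1}e_k^\perp$ have norm at most $\sqrt2$. So $\Phi(u_Sx_kv_S)\ge\eta\log(1+\eta^2/4)$. For independent uniform $z_k$, Lemma~\ref{det}(i) then gives $\E\|\sum_{k\le n}z_kx_k\|^p\ge cn$. This contradicts $r>p$.

With $e$ as in \eqref{corner}, put $Tx=x-e^\perp xe^\perp$. Then $\rk(Tx)\le2\tau(e)$ and $\mu_t(Tx)\le2\mu_{t/2}(x)$. For $t>\eta$,
\[
\mu_{t+\eta}(x)-\eta\|x\|\le\mu_t(Tx)\le\mu_{t-\eta}(x)+\eta\|x\| .
\]
So, for small $\eta$, $TX$ is an admissible copy of $X$, and $\Phi(Tx)\le2$ forces a bound on $\|x\|$ independent of $\eta$. By \eqref{haagerup} and dominated convergence, $|\Phi(Tx)-\Phi(x)|\le\eps$ for all such $x$, once $\eta$ is small enough. Proposition~\ref{isometric}, applied to $TX$ with $\eps<1$, now gives $(z_l)$ in $X$ such that
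\[
\Big|\kappa_p\Big\|\sum c_lz_l\Big\|^p-1\Big|\le2\eps\qquad\text{whenever }\sum|c_l|^r=1 .
\]
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{corollary}
Let $0<p<2$ and $p<q<\infty$. Neither $\ell_{p,q}$ nor $L_{p,q}(0,1)$ embeds into $L_t(\A)$, for any $0<t<\infty$ and any von Neumann algebra $\A$.
\end{corollary}

\begin{proof}
Let $X$ be either space. Disjoint indicator functions of equal measure show that $p(X)\le p$. This excludes $t\ge2$. If $t<2$, an embedding would give, by Theorem~\ref{Lp}, a copy of $\ell_r$ in $X$ with $r\le p$. This contradicts Theorem~\ref{main}(i).
\end{proof}

For $q>p\ge2$, both spaces contain $\ell_q$ and so fail cotype $2$, which preduals of von Neumann algebras have \cite{PX}. Thus neither space embeds into such a predual for any $q>p$. This answers the question recorded in \cite{GHSY}.

\begin{thebibliography}{99}

\bibitem{A} D. J. Aldous, \emph{Subspaces of $L^1$, via random measures}, Trans. Amer. Math. Soc. \textbf{267} (1981), 445--463.

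\bibitem{B} L. G. Brown, \emph{Lidskii's theorem in the type II case}, Geometric methods in operator algebras (Kyoto, 1983), Longman, 1986, 1--35.

\bibitem{CD} N. L. Carothers and S. J. Dilworth, \emph{Subspaces of $L_{p,q}$}, Proc. Amer. Math. Soc. \textbf{104} (1988), 537--545.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{GHSY} C. Gao, J. Huang, F. Sukochev and Z. Yu, \emph{On isomorphic embeddings of noncommutative Lorentz spaces}, arXiv:2611.13631.

\bibitem{GL} S. Guerre and M. Levy, \emph{Espaces $\ell^p$ dans les sous-espaces de $L^1$}, Trans. Amer. Math. Soc. \textbf{279} (1983), 611--616.

\bibitem{HRS} U. Haagerup, H. P. Rosenthal and F. A. Sukochev, \emph{Banach embedding properties of non-commutative $L^p$-spaces}, Mem. Amer. Math. Soc. \textbf{163} (2003), no. 776.

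\bibitem{H} F. Hiai, \emph{Concavity of certain matrix trace and norm functions. II}, Linear Algebra Appl. \textbf{496} (2016), 193--220.

\bibitem{JP} M. Junge and J. Parcet, \emph{Rosenthal's theorem for subspaces of noncommutative $L_p$}, Duke Math. J. \textbf{141} (2008), 75--122.

\bibitem{K} N. J. Kalton, \emph{Convexity, type and the three space problem}, Studia Math. \textbf{69} (1981), 247--287.

\bibitem{KM} J.-L. Krivine and B. Maurey, \emph{Espaces de Banach stables}, Israel J. Math. \textbf{39} (1981), 273--295.

\bibitem{MN} J. L. Marcolino Nhany, \emph{La stabilit\'e des espaces $L^p$ non-commutatifs}, Math. Scand. \textbf{81} (1997), 212--218.

\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

\bibitem{N} E. M. Nikishin, \emph{Resonance theorems and superlinear operators}, Russian Math. Surveys \textbf{25} (1970), no. 6, 125--187.

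\bibitem{PR} G. Pisier and \'E. Ricard, \emph{The non-commutative Khintchine inequalities for $0<p<1$}, J. Inst. Math. Jussieu \textbf{16} (2017), 1103--1123.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003, 1459--1517.

\bibitem{R} N. Randrianantoanina, \emph{Embeddings of $\ell_p$ into non-commutative spaces}, J. Aust. Math. Soc. \textbf{74} (2003), 331--350; arXiv:math/0004146.

\bibitem{RX} Y. Raynaud and Q. Xu, \emph{On subspaces of non-commutative $L_p$-spaces}, J. Funct. Anal. \textbf{203} (2003), 149--196.

\bibitem{S} F. Sukochev, \emph{Completeness of quasi-normed symmetric operator spaces}, Indag. Math. \textbf{25} (2014), 376--388.

\end{thebibliography}

\end{document}
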